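# Finite type classification beyond binomial exchange relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Zelevinsky showed that cluster algebras of finite type are classified by the Cartan–Killing types. We extend the classification to exchange relations $xx'=F$ in which $F$ is an arbitrary irreducible polynomial and no exchange matrix is given. In every rank, finite type is still equivalent to the bound $d_{ij}d_{ji}\le 3$ on exchange degrees, and exactly one type is added to the Cartan–Killing list. We also prove that every Laurent phenomenon algebra of finite type has a polytopal cluster complex and a basis of cluster monomials.

## 1. Introduction

### Previous results

Fomin and Zelevinsky [FZ2, Theorems 1.4 and 1.8] proved that three conditions on a cluster algebra are equivalent: it has finitely many seeds; $|b_{ij}b_{ji}|\le3$ in every seed; some exchange matrix has a Cartan counterpart of finite type. Chekhov and Shapiro [CS] obtained the same list for generalized cluster algebras. Their exchange polynomials are forms in two monomials, still prescribed by an exchange matrix.

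The *Laurent phenomenon (LP) algebras* of Lam and Pylyavskyy [LP1] allow arbitrary irreducible exchange polynomials. Their finite types have been classified in rank two [LP1, Theorem 6.4]. In higher rank, finiteness is known for particular families:

- graph LP algebras [LP2] and, more generally, algebras with a linear seed [Da];
- a rank three example coming from the Lyness recurrence [Du];
- a rank five example on the Cayley plane [DD].

Lam and Pylyavskyy [LP1, §1] suggested that in finite type the cluster complex is polytopal and the cluster monomials form a basis. The basis statement is known for graph LP algebras [DTW]. Linear independence of cluster monomials over a field follows from work of Fei [Fe]; see also Cao [Ca].

### New results

Let $S$ be a unique factorization domain with fraction field $K$. An *LP seed* consists of algebraically independent elements $x_1,\dots,x_n$ and irreducible polynomials $F_i\in S[x_j:j\ne i]$, none divisible by a variable. Put
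$$\hat F_i=F_i\Big/\prod_{j\ne i}x_j^{a_j},$$
where $a_j$ is maximal such that $F_j^{a_j}$ divides $F_i|_{x_j\leftarrow F_j/X}$. Mutation at $k$ replaces $x_k$ by $x_k'=\hat F_k/x_k$ and updates the other polynomials (see §2). Variables and polynomials are taken up to units of $S$.

Call an LP algebra **polynomial** if $\hat F_i=F_i$ in every seed. This says that the right side of every exchange relation is a polynomial, as it is in a cluster algebra. Cluster algebras with principal coefficients are polynomial LP algebras [LP1, §4].

Put $d_{ij}=\deg_{x_j}F_i$. The *graph* of a seed joins $i$ and $j$ if $d_{ij}+d_{ji}>0$. In a polynomial LP algebra the components of this graph mutate independently (§2), so it suffices to treat *connected* algebras.

A seed is of **cluster type with matrix $B$** if $B$ is a sign-skew-symmetric integer matrix with columns $b_j$, and the Newton polytope of each $F_j$ is the segment with endpoints $[b_j]_+$ and $[-b_j]_+$. Here $[\,\cdot\,]_+$ is the coordinatewise positive part. It is a **Dynkin seed** if the Cartan counterpart of $B$ is of finite type.

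A **Lyness seed** is a rank three seed of the form
$$F_x=f_0+f_1p,\qquad F_y=g_0+g_1p,\qquad F_p=a+bx+cy+dxy,$$
where all eight coefficients are nonzero, $f_0g_1\ne f_1g_0$ and $ad\ne bc$. An algebra with such a seed has *type $L$*.

**Theorem A.** *For a connected polynomial LP algebra $\mathcal A$, the following are equivalent.*

1. *$\mathcal A$ is of finite type.*
2. *$\mathcal A$ is 2-finite: $d_{ij}d_{ji}\le3$ for all $i,j$ in every seed.*
3. *$\mathcal A$ has a Dynkin seed or a Lyness seed.*

*Such an algebra has exactly one of the types*
$$A_n,\ B_n,\ C_n,\ D_n,\ E_6,\ E_7,\ E_8,\ F_4,\ G_2,\ L,$$
*with the usual low rank identifications, and all these types occur. In a Cartan–Killing type, every seed is of cluster type and the cluster complex is dual to the generalized associahedron. In type $L$ there are 10 cluster variables and 16 seeds.*

Thus the exchange matrix and its mutation rule, which are hypotheses in [FZ2] and [CS], are consequences of finiteness, with one exception. The exception is Ducat's example [Du]. What is new is that there is no other, and that the degree bound still detects finiteness.

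The second theorem does not assume that the algebra is polynomial. Let $\mathcal U$ be the intersection of the Laurent polynomial rings over $S$ of all clusters.

**Theorem B.** *Let $\mathcal A$ be any LP algebra of finite type. Its cluster complex is the boundary complex of a simplicial convex polytope. The cluster monomials form an $S$-basis of $\mathcal A$, and $\mathcal A=\mathcal U$.*

The proof of Theorem A uses the classification of 2-finite matrices in [FZ2] as its last step. We do not classify non-polynomial LP algebras of finite type.

## 2. Preliminaries

We use the following known facts.

- **(F1)** Mutation takes seeds to seeds and is an involution. Every cluster variable lies in $\mathcal U$ [LP1, §2 and Theorem 5.1].
- **(F2)** A seed is determined by its cluster [DL, Theorem 3.1]. Finite type is equivalent to having finitely many cluster variables up to units [Da, §5].
- **(F3)** Mutating only at indices in a set $J$ gives an LP algebra over $S[x_j^{\pm1}:j\notin J]$ [LP1, §3]. This is called *freezing* the other variables.
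- **(F4)** A rank two LP algebra is of finite type if and only if $d_{12}d_{21}\le3$. If this product is $1,2,3$, its exchange graph is a cycle of length $5,6,8$, respectively [LP1, §6].

We also use one observation.

- **(F5)** A Laurent monomial in a cluster that lies in $\mathcal U$ has nonnegative exponents.

Indeed, if $x_k$ has a negative exponent, the monomial is not Laurent after mutation at $k$. In particular, variables that are associate in a frozen algebra are already associate over $S$.

When $\hat F_k=F_k$, the mutation rule of [LP1] reads as follows. A polynomial not involving $x_k$ is unchanged. If $F_j=\sum_{r=0}^c a_rx_k^r$ has degree $c\ge1$ in $x_k$, then
$$F_j'=\frac1\gamma\sum_{r=0}^c a_r\,g^r\,(x_k')^{c-r},\qquad g=F_k|_{x_j=0},\quad \gamma=\gcd_r(a_rg^r).\tag{1}$$

**Lemma 1.** *An LP algebra is polynomial if and only if every seed satisfies:*

- **(P1)** *$F_i$ involves $x_j$ if and only if $F_j$ involves $x_i$;*
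- **(P2)** *the $F_i$ are pairwise non-associate.*

*Any single seed satisfying (P1) and (P2) has $\hat F_i=F_i$ for all $i$.*

*Proof.* The variable $x_j$ occurs in the denominator of $\hat F_i$ exactly when $F_j$ divides $F_i|_{x_j=0}$. In that case $F_j$ does not involve $x_i$. Under (P1), $F_i$ then does not involve $x_j$, so $F_j\mid F_i$, contrary to (P2).

Conversely, let the algebra be polynomial. The same criterion gives (P2). Suppose $F_j$ does not involve $x_i$, while $F_i=\sum_{r\le c}a_rx_j^r$ has degree $c\ge1$ in $x_j$. Since $F_j\nmid a_0$, mutation at $j$ gives $F_i'=\sum a_rF_j^r(x_j')^{c-r}$. Now $F_j'=F_j$ divides $F_i'|_{x_j'=0}$, a contradiction. ∎

In a polynomial algebra, therefore, mutation at $k$ can change only edges of the graph that join two neighbours of $k$. Components are preserved and mutate independently. Freezing gives a polynomial algebra with the same exchange polynomials, and it projects their Newton polytopes onto the unfrozen coordinates.

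For $\omega\in\mathbb R^n$ and a Laurent polynomial $f$ in the initial cluster, let $\operatorname{val}_\omega(f)$ be the minimum of $\langle\omega,a\rangle$ over the exponents $a$ of $f$. This extends to a valuation of $K(x_1,\dots,x_n)$. The next lemma is standard.

**Lemma 2.** *In any LP algebra, if $f$ is a Laurent polynomial in some cluster, then $\operatorname{val}_\omega(f)$ is the minimum of the valuations of its monomials in that cluster.*

*Proof.* Assume this for one cluster and mutate at $k$. After multiplying by a power of $x'_k$, we have
$$f=\sum_{r\ge0}G_r(x_k')^r=\sum_{r\ge0} G_r\hat F_k^{\,r}x_k^{-r},$$
with $G_r$ Laurent in the unchanged variables. The summands have different degrees in $x_k$. Hence $\operatorname{val}_\omega(f)=\min_r\operatorname{val}_\omega(G_r(x_k')^r)$, and the hypothesis applies to each $G_r$. ∎

Define the denominator vector by $\mathbf d(z)_i=-\operatorname{val}_{e_i}(z)$. In a polynomial algebra, Lemma 2 gives
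$$\mathbf d(x_k)+\mathbf d(x_k')=\max_M\mathbf d(M).\tag{2}$$
The maximum is coordinatewise, and $M$ runs over the monomials at the vertices of the Newton polytope of $F_k$. The same proof gives (2) in ordinary cluster algebras.

## 3. The finite types

We use the transport argument of [FZ2, §2]. Let $\Delta$ be the boundary complex of a simplicial $n$-polytope. Attach the variables of a seed to the vertices of one facet. A path of adjacent facets then prescribes a sequence of mutations.

**Lemma 3.** *Let $\mathcal A$ be polynomial. Suppose that for every seed obtained at a facet $C$, and all distinct $i,j\in C$, the product $d_{ij}d_{ji}$ is $0,1,2$ or $3$, and the link of $C\setminus\{i,j\}$ has length $4,5,6$ or $8$, respectively. Then the variable attached to a vertex is independent of the path. In particular, $\mathcal A$ is of finite type.*

*Proof.* By [FZ2, Lemma 2.2], the loops around codimension two faces generate the fundamental group of the dual graph, and the dual graphs of links are connected. Transport around each such loop is trivial by (F2)–(F5). When $d_{ij}d_{ji}=0$ we use (P1) instead of (F4): the two mutations commute.

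So the seed at a facet is well defined. By connectedness of links, so is the variable at a vertex. Every mutation sequence comes from a path, so these are all the cluster variables. ∎

### Cartan–Killing types

**Lemma 4.** *In a polynomial algebra, suppose each $F_j$ has as Newton polytope the segment with endpoints $[\pm b_j]_+$. Suppose $b_{jk}b_{kj}<0$ for every neighbour $j$ of $k$. After mutation at $k$, the Newton polytopes are described in the same way by the matrix mutation $\mu_k(B)$.*

*Proof.* Only the $F_j$ with $b_{kj}\neq0$ change. Let $\eta$ be the sign of $b_{kj}$. Then $g=F_k|_{x_j=0}$ is a single term, with exponent $[\eta b_k]_+$. Thus (1) is a monomial change of variables, followed by multiplication by a Laurent monomial and a scalar. It sends $b_j$ to the vector with $k$th entry $-b_{kj}$ and other entries $b_{ij}+b_{kj}[\eta b_{ik}]_+$. This is column $j$ of $\mu_k(B)$. The position of the segment is fixed by the fact that no variable divides $F_j'$. ∎

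Suppose a polynomial algebra has a Dynkin seed, with matrix $B$ and root system $\Phi$. Then $B$ is skew-symmetrizable. By Lemma 4, every seed is of cluster type, and the matrices follow matrix mutation. By [FZ2, Theorem 1.7], we may assume that $B$ is the bipartite matrix $B_\circ$ of that paper.

By [FZ2, Theorem 3.2 and §4], the complex $\Delta(\Phi)$ dual to the generalized associahedron satisfies the hypothesis of Lemma 3. By (2), the denominator vectors agree with those of the ordinary cluster algebra. These are the distinct almost positive roots [FZ2, Theorem 1.9]. So the algebra is of finite type, with cluster complex $\Delta(\Phi)$.

A connected seed of cluster type determines $B$ up to a global sign. The Cartan–Killing type is therefore unique, by [FZ2, Theorem 1.7]. Cluster algebras with principal coefficients realize every such type.

### Type L

Take symbols $x_i$ for $i\in\mathbb Z/8$, and two symbols $q_i=q_{i+2}$. Let $\Delta_L$ have the facets $\{x_i,x_{i+1},x_{i+2}\}$ and $\{x_i,q_i,x_{i+2}\}$. It is the boundary of a square antiprism with a pyramid on each square face.

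Choose $t_i\in K^\times$ with $t_it_{i+4}\ne t_{i+2}t_{i+6}$, and put
$$\begin{aligned}
G_i&=t_{i-1}x_i+t_{i+2}x_{i+1}+t_{i+4}t_{i+5},\\
Q_i&=t_{i+1}x_ix_{i+2}+t_{i-2}t_{i-1}x_i+t_{i+3}t_{i+4}x_{i+2}+t_{i+4}t_{i+5}t_{i+6}.
\end{aligned}$$
Attach the following seeds over $K$ to the facets:
$$\begin{aligned}
T_i&=\{(x_i,G_{i+1}),\ (x_{i+1},Q_i),\ (x_{i+2},G_i)\},\\
V_i&=\{(x_i,\,q_i+t_it_{i+4}),\ (q_i,Q_i),\ (x_{i+2},\,q_i+t_{i+2}t_{i+6})\}.
\end{aligned}$$
All of them satisfy (P1) and (P2). Up to shifts and inverses there are three mutations to check. We display the sums in (1) before division by $\gamma$.

- Mutating $T_0$ at $x_0$ gives $T_1$. With $g=t_3x_2+t_5t_6$, the sums are
$$(t_2x_1+t_4t_5)x_3+t_7(t_0x_1+t_5t_6)=Q_1,\qquad t_4g\,x_3+(t_1x_2+t_6t_7)g=gG_2.$$
- Mutating $T_0$ at $x_1$ gives $V_0$. The sums are
$$(t_3x_2+t_5t_6)(q_0+t_0t_4),\qquad (t_7x_0+t_4t_5)(q_0+t_2t_6).$$
- Mutating $V_0$ at $x_0$ gives $V_2$. The sum is
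$$t_4(t_3x_2+t_5t_6)x_4+(t_1x_2+t_6t_7)t_0t_4=t_4Q_2.$$

After rescaling variables and polynomials by elements of $K^\times$, any Lyness seed equals $V_0$ with $t_0,t_1\notin\{0,1\}$ and all other $t_i=1$. By Gauss's lemma, rule (1) over $S$ and over $K$ differ only by scalars. So every Lyness seed generates a polynomial algebra whose seeds have the forms $T_i$ and $V_i$, up to rescaling. Lemma 3 applies to $\Delta_L$.

By (2), the denominator vectors of $x_3,\dots,x_7,q_0,q_1$ with respect to $T_0$ are
$$(1,0,0),\ (1,1,0),\ (1,1,1),\ (0,1,1),\ (0,0,1),\ (0,1,0),\ (1,0,1).$$
Hence the ten variables are distinct, and the cluster complex is $\Delta_L$. No seed is of cluster type, since the Newton polygon of $Q_i$ is a square.

This proves (3)⇒(1) in Theorem A, together with the assertions about types. The implication (1)⇒(2) follows from (F3) and (F4). It remains to prove (2)⇒(3).

**In §§4–6, all algebras are polynomial and 2-finite.**

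## 4. Coefficients around a rank two cycle

Alternately mutate two variables that are adjacent in the graph of a seed. This gives variables $y_a$ for $a\in\mathbb Z/m$, where $m\in\{5,6,8\}$, and relations
$$y_{a-1}y_{a+1}=H_a(y_a).$$
The coefficients of $H_a$ lie in the polynomial ring $R$ over $S$ in the remaining variables. Let $c_a$, $\ell_a$ and $s_a$ be the degree, leading coefficient and constant term of $H_a$. Then $c_{a+2}=c_a$, and $c_ac_{a+1}=1,2,3$ for $m=5,6,8$.

The following is a form of the rank two coefficient relations in [FZ1, §6] and [LP1, §6].

**Lemma 5.** *Up to units,*
$$s_a=\begin{cases}\ell_{a+2}\,\ell_{a+3}&(m=5),\\ \ell_{a+2}\,\ell_{a+3}^{c_a}\,\ell_{a+4}&(m=6),\\ \ell_{a+2}\,\ell_{a+3}^{c_a}\,\ell_{a+4}^2\,\ell_{a+5}^{c_a}\,\ell_{a+6}&(m=8).\end{cases}$$

*Proof.* Rule (1) gives $\gamma\ell_{a+1}=s_{a-1}$ and $\gamma s_{a+1}=\ell_{a-1}s_a^{c_{a+1}}$. Therefore
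$$s_{a-1}s_{a+1}=\ell_{a-1}\ell_{a+1}s_a^{c_{a+1}}.$$
Substitution shows that the stated expressions satisfy these equations.

The ratio $u_a$ of two solutions satisfies $u_{a-1}u_{a+1}=u_a^{c_{a+1}}$ in the torsion-free group $\operatorname{Frac}(R)^\times/R^\times$. Iterating gives $u_{a+m-2}=u_a^{-1}$. By periodicity, $u_{a-1}u_{a+1}=1$ for all $a$. Hence $u_a=1$. ∎

## 5. Rank three

**Proposition 6.** *In rank three, some seed has a graph that is not a triangle.*

*Proof.* Suppose that $d_{ij}\ge1$ for all $i\ne j$ in every seed.

View the seeds as triangles glued along mutations. Around a vertex $x$ lies a cycle $y_a$ as in §4, whose length $m$ we call the *valence* of $x$. The argument is local, so it does not matter whether one variable labels several vertices.

An edge $xy$ carries a polynomial $H(x,y)$, the exchange polynomial of the third variable in either adjacent triangle. At the end $x$ of this edge, write $H=\sum_{j=0}^c h_j(x)y^j$ and record
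$$c=\deg_yH,\qquad e=\deg_xH,\qquad\lambda=\deg h_c,\qquad\kappa=\deg h_0 .$$
Primes denote the data at the other end, so $c'=e$ and $e'=c$. We have $1\le c,e\le3$, and:

- **(R1)** $\lambda,\kappa\le e$. If $c=1$, then $\max(\lambda,\kappa)=e\geq 1$.
- **(R2)** $\lambda=e$ if and only if $\lambda'=e'$, since both say that $x^ey^c$ occurs in $H$.
- **(R3)** If $\lambda=0$, then $\kappa'=e'$, since $y^c$ occurs in $H$.

Call an end *light* if $c=1$ and *heavy* otherwise. At valence 5 all ends are light. At valence 6 or 8, light and heavy ends alternate.

An edge is *thin* if both ends are light, and *thick* if both are heavy. Otherwise it is an *arrow*, with its *tail* at the light end and its *head* at the heavy end. A thin edge is *linear* if $\lambda=0$ and *full* if $\lambda=1$. By (R2), this does not depend on the end. A linear edge has $\kappa=1$, and a head has $\kappa\le1$.

Taking degrees in Lemma 5 gives, around every vertex,
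$$\kappa_a=\begin{cases}\lambda_{a+2}+\lambda_{a+3}&(m=5),\\ \lambda_{a+2}+c_a\lambda_{a+3}+\lambda_{a+4}&(m=6),\\ \lambda_{a+2}+c_a\lambda_{a+3}+2\lambda_{a+4}+c_a\lambda_{a+5}+\lambda_{a+6}&(m=8).\end{cases}$$

**Step 1.** *A vertex of valence 5 is the tail of an arrow. Every linear edge at such a vertex is next to a tail.*

Two consecutive $\lambda_a$ are positive. Otherwise, after rotation, $\lambda_0=\lambda_2=\lambda_3=0$, so $\lambda_0=\kappa_0=0$, contrary to (R1). Hence some $\kappa_a\ge2$, which gives a tail.

If edge $0$ is linear, then $\lambda_0=0$ and, after reflection, $\lambda_2=1$ and $\lambda_3=0$. The consecutive positive pair must be $\lambda_1,\lambda_2$. Thus $\kappa_4\ge2$.

**Step 2.** *At least one of the two ends next to a head has $\lambda\ge1$. An end lying between two heads has $\lambda\ge1$.*

Put the head at position $0$. From $\kappa_0\le1$ we get $\lambda_3=\dots=\lambda_{m-3}=0$ and $\lambda_2+\lambda_{-2}\le1$. If $\lambda_1=\lambda_{-1}=0$, then $\kappa_1=\lambda_{-2}$ and $\kappa_{-1}=\lambda_2$. One of these vanishes, contrary to (R1).

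A second head at position $2$ forces $\lambda_{-1}=0$ in the same way, and so $\lambda_1\ge1$.

**Step 3.** *At no vertex does a linear edge lie between two thick edges.*

Suppose $xy$ is linear and lies between thick edges $xz$ and $xz'$. Then $yz$ is light at $z$, and $yz'$ is light at $z'$. If $y$ has valence 5, both these edges are thin, contrary to Step 1. Otherwise both have heads at $y$, contrary to Step 2.

From now on, at valence 6 or 8 we give the light ends even indices.

**Step 4.** *No vertex has valence 8.*

Let $x$ have valence 8. Suppose $\lambda_a=0$ for all even $a$. Then $\kappa_a\ge1$ for even $a$, and $\kappa_a=\kappa_{a-1}+\kappa_{a+1}\le3$ for odd $a$. So all odd edges are thick and some even edge is linear, contrary to Step 3.

We may therefore assume $\lambda_4\ge1$. The inequalities $\kappa_1,\kappa_7\le3$ force $\lambda_4=1$, and $\lambda_a=0$ for $a\ne0,4$. Hence
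$$\kappa_0=2,\qquad\kappa_{\pm1}=3,\qquad\kappa_4=2\lambda_0,\qquad\kappa_3=\kappa_5=3\lambda_0.$$
This has two consequences.

- (a) The edge $xy_0$ is an arrow with head $y_0$. The vertices $y_{\pm1}$ have valence 8. By (R3), the edge $xy_{\pm1}$ has $\kappa=3$ at $y_{\pm1}$.
- (b) At any vertex of valence 8, both ends next to a full edge have $\kappa=0$. Indeed, give the full edge index $4$. Then $\kappa_4\le1$ forces $\lambda_0=0$.

The edges $y_0y_1$ and $y_0y_{-1}$ are thin, because each of their ends is next to a heavy end. By Step 2, one of them is full. Now (a) contradicts (b) at $y_1$ or $y_{-1}$.

**Step 5.** *Every vertex of valence 6 has one of the following forms.*

| Form | $(\lambda_0,\dots,\lambda_5)$ | $(\kappa_0,\dots,\kappa_5)$ | Edges $0,\dots,5$ |
|---|---|---|---|
| I | $(1,0,0,j,0,0)$ | $(j,j,1,2,1,j)$ | full, head, linear, thick, linear, head |
| II | $(1,0,1,0,0,0)$ | $(1,0,1,2,2,2)$ | full, head or thick, full, thick, tail, thick |
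| III | $(1,0,1,0,1,0)$ | $(2,2,2,2,2,2)$ | tail, thick, tail, thick, tail, thick |

By Step 4, we now have $e\le2$ at every end. If $\lambda_0=\lambda_2=\lambda_4=0$, then (R1) and $\kappa_a\le2$ force $\lambda_1=\lambda_3=\lambda_5=1$. The edges are then alternately linear and thick, contrary to Step 3.

If $a$ is even and $\lambda_a\ge1$, then $\kappa_{a+3}\le2$ forces $\lambda_a=1$ and $\lambda_{a\pm1}=0$. There are one, two or three such $a$, which gives the three rows. In form I, Step 3 shows that ends $1$ and $5$ are heads. So $j\le1$ and edge $0$ is full.

The table shows that *both edges next to a head are thin*.

**Step 6.** *The thick edge at a vertex $x$ of form I leads to a vertex of form III.*

The edge $y_3y_2$ is light at $y_3$. Suppose it is thin. Then $y_2$ has two consecutive light ends, so it has valence 5. By Step 1 applied to the linear edge $y_2x$, the edge $y_2y_1$ is an arrow with head $y_1$. This head is next to the arrow $y_1x$, which is not thin, a contradiction.

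So $y_3y_2$ has a tail at $y_3$. By symmetry, so does $y_3y_4$. Only form III has two tails.

**Step 7.** *Conclusion.*

Suppose $x$ has form II. By (R3), the head of the arrow $xy_4$ has $\kappa=1$, so $y_4$ has form I. Hence one of $y_4y_3$ and $y_4y_5$ is linear, say $y_4y_3$. Then $y_3$ has a thick edge and a linear edge, so it has form I. Its thick edge leads to $x$, contrary to Step 6. Thus form II does not occur.

Suppose $x$ has form III. The head $y_0$ then has form I, so one of $y_0y_1$ and $y_0y_{-1}$ is full. At $y_1$ or $y_{-1}$, a full edge is therefore next to a thick edge. This happens only in form II. Thus form III does not occur, and by Step 6 neither does form I.

So every vertex has valence 5 and there are no heavy ends. This contradicts Step 1. ∎

**Proposition 7.** *A connected algebra of rank three either has type $L$, or all its seeds are of cluster type with 2-finite matrices.*

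*Proof.* By Proposition 6, there is a seed
$$F_x=f(p),\qquad F_y=g(p),\qquad F_p=P(x,y)=\sum_{i=0}^M P_i(y)x^i.$$
Put $\rho=\deg f$, $\sigma=\deg g$, $M=\deg_xP$ and $N=\deg_yP$. All four are positive. The polynomials $f$ and $g$ have nonzero constant terms, and they are coprime by (P2). We compute over $K$, up to scalars.

Mutation at $x$ or $y$ preserves the form of the seed and reflects the support of $P$ in the rectangle $[0,M]\times[0,N]$. So any corner of the rectangle can be moved to the origin.

Put $u=\deg P(0,y)$, $v=\deg P(x,0)$ and $a=P(0,0)$. Mutation at $p$, with new variable $z$, gives
$$F_x'=z^\rho f\big(P(0,y)/z\big),\qquad F_y'=z^\sigma g\big(P(x,0)/z\big).$$
These have degree $\rho u$ in $y$ and degree $\sigma v$ in $x$, respectively. Therefore
$$u=0\iff v=0,\qquad\qquad \rho\sigma uv\le3.\tag{3}$$

If $u,v\ge1$, mutate next at $x$, with new variable $x'$. We have $F'_x|_{z=0}=P_0^\rho$ up to a scalar. So in rule (1) for the polynomial of $z$, the gcd is $P_0$, and the new polynomial has degree
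$$D=\max_{i\ge1,\ P_i\ne0}\big(\deg P_i+(\rho i-1)u\big)$$
in $y$. The new polynomial of $y$ comes from substituting $x=\varphi/x'$ in $F'_y$, where $\varphi=z^\rho f(a/z)$. Let $E$ be its degree in $z$. Then $DE\le3$, and $E=0$ implies $D=0$.

*Case 1: all four corners lie in the support of $P$.* Then $a\ne0$, $u=N$, $v=M$ and $\deg P_M=N$. So $D\ge\rho MN$.

In rule (1) for $F'_y$, the two extreme coefficients are $z^\sigma g(a/z)$ and a scalar multiple of $\varphi^{\sigma M}$. They are coprime, so $E\ge\rho\sigma M$. Hence $(\rho M)^2\le3$, and $\rho=M=1$. By symmetry, $\sigma=N=1$. The original seed is a Lyness seed.

*Case 2: some corner is missing.* Move it to the origin. Then $a=0$ and $u,v\ge1$. By (3), $\rho v=1$ or $\sigma u=1$. By symmetry, assume $\rho=v=1$.

Now $P(x,0)=bx$ and $\varphi=f(0)z$. The substitution turns $F'_y$ into $z^\sigma g(bf(0)/x')$, so $E=0$. Hence $D=0$, which means that $P=P_0(y)+bx$.

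Mutate the seed $(x,p,y)$ at $y$. The polynomial $P$ becomes
$$(y')^NP_0\big(g(0)/y'\big)+bx(y')^N.$$
This is constant at $y'=0$, so by (3) it is constant at $x=0$. Thus $P_0$ is a monomial.

All three Newton polytopes are now segments. The graph is a tree, so their directions can be signed to form a sign-skew-symmetric matrix $B$, and this matrix is skew-symmetrizable. By Lemma 4, all seeds are of cluster type, with matrices running through the mutation class of $B$. Since $|b_{ij}|=d_{ji}$, these matrices are 2-finite. ∎

## 6. Higher rank

**Lemma 8.** *Consider a cycle of length five as in §4, and let $w$ be one of the remaining variables. One of the following holds.*

- *No $\ell_a$ involves $w$.*
- *Exactly one $\ell_a$ involves $w$, and it is a monomial in $w$, that is, a power of $w$ times a factor free of $w$.*
- *Exactly two $\ell_a$ involve $w$. They are not consecutive, and neither is a monomial in $w$.*

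*Proof.* Freeze all variables except $y_0,y_1,w$. If some $\ell_a$ involves $w$, the resulting algebra is connected, and Proposition 7 applies.

In type $L$ we may take $w=x_0$. Its cycle is $q_0,x_2,x_1,x_{-1},x_{-2}$. Up to rescaling, the leading coefficients are
$$1,\quad t_1x_0+t_3t_4,\quad t_2,\quad t_6,\quad t_7x_0+t_4t_5.$$
This is the third alternative.

In the other case, the Newton polygon of each $H_a=\ell_ay_a+s_a$ is a segment, so each $\ell_a$ is a monomial in $w$. Since $\ell_a$ is coprime to $s_a=\ell_{a+2}\ell_{a+3}$, two non-consecutive $\ell_a$ cannot both involve $w$.

Suppose $\ell_0$ and $\ell_1$ both involve $w$. Then $s_0$ does not. The graph of the seed $\{y_0,y_1,w\}$ is a triangle, and the column describing $H_0=\ell_0y_0+s_0$ has two entries of the same sign. This is impossible, because every triangle of a 2-finite matrix is cyclically oriented [FZ2, Lemma 7.5]. ∎

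**Proposition 9.** *Suppose that freezing all but three variables gives an algebra of type $L$. Then its exchange polynomials involve none of the frozen variables.*

*Proof.* Label its variables $x_i,q_i$ as in §3. Let $G_i$ and $Q_i$ now denote the actual polynomials on the edges $x_ix_{i+1}$ and $x_ix_{i+2}$. Their coefficients lie in the polynomial ring $R$ over $S$ in the frozen variables. The equalities below hold coefficientwise, up to units of $S$.

Let $\alpha_i$ and $\beta_i$ be the coefficients of $x_i$ and $x_{i+1}$ in $G_i$. Let $\tau_{i+1}$ be the coefficient of $x_ix_{i+2}$ in $Q_i$. The cycle $q_i,x_{i+2},x_{i+1},x_{i-1},x_{i-2}$ around $x_i$ has leading coefficients
$$A_i,\quad L_i^+,\quad \beta_i,\quad\alpha_{i-1},\quad L_i^-,$$
where $A_i\in R$ and $L_i^\pm=\tau_{i\pm1}x_i+L_i^\pm(0)$. The edges $x_iq_i$ and $x_{i+4}q_i$ carry the same polynomial, so $A_{i+4}=A_i$.

Apply Lemma 5 at both ends of each edge:
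$$\begin{aligned}
G_i&=\beta_ix_{i+1}+A_iL_i^-=\alpha_ix_i+A_{i+1}L_{i+1}^+,\\
Q_i&=L_i^+x_{i+2}+\alpha_{i-1}L_i^-=L_{i+2}^-x_i+\beta_{i+2}L_{i+2}^+.
\end{aligned}$$
Comparing coefficients gives
$$\alpha_i=A_i\tau_{i-1},\qquad\beta_i=A_{i+1}\tau_{i+2},\qquad L_i^\pm(0)=A_{i\pm3}\,\tau_{i\pm3}\,\tau_{i+4}.$$
So the leading coefficients around $x_0$ are
$$(\ell_0,\dots,\ell_4)=\big(A_0,\ \ \tau_1x_0+A_3\tau_3\tau_4,\ \ A_1\tau_2,\ \ A_3\tau_6,\ \ \tau_7x_0+A_1\tau_4\tau_5\big).\tag{4}$$
Those around $x_i$ are obtained by shifting indices. Fix a frozen variable $w$.

*No $A_i$ involves $w$.* Suppose $A_3$ does. By Lemma 8 and (4), the elements $A_0,A_1,\tau_2,\tau_4,\tau_5,\tau_7$ are free of $w$, and $A_3\tau_6$ is not a monomial in $w$. Shifting by 4 shows that the other $\tau_i$ are free of $w$ too. So is $A_2$, since otherwise the same argument shifted by $-1$ would show that $A_3$ is free of $w$.

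Thus $A_3$ is not a monomial in $w$, yet it is the only leading coefficient around $x_3$ that involves $w$. This contradicts Lemma 8.

*No $\tau_i$ involves $w$.* Let $J$ be the set of indices $i$ for which $\tau_i$ involves $w$. By Lemma 8 and (4), if $2\in J$ then $1,3,4,6\notin J$. Shifting, we see that distinct elements of $J$ differ by $\pm3$ modulo 8.

If $J$ is nonempty, it is therefore $\{3\}$ or $\{0,3\}$ after a shift. In (4), only $\ell_1$ then involves $w$, and it is not a monomial in $w$. This again contradicts Lemma 8.

So all the leading coefficients are free of $w$, and by Lemma 5 so are the constant terms. Every edge of $\Delta_L$ has an endpoint $x_i$, which proves the proposition. ∎

### Proof of (2)⇒(3) in Theorem A

Ranks one and two are immediate. Let $\mathcal A$ be connected, of rank at least three, and not of type $L$. By Propositions 7 and 9, every connected triple of variables in every seed is of cluster type after the other variables are frozen.

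*The Newton polytopes are segments.* If $i$ and $i'$ are distinct neighbours of $j$, then the projection of the Newton polytope of $F_j$ to the coordinates $i,i'$ is a segment parallel to neither axis. So on this polytope every coordinate is an affine function of a single one, and the polytope is a segment. This is also clear when $j$ has only one neighbour.

No variable divides $F_j$, so the endpoints are $[\pm b_j]_+$ for an integer vector $b_j$, determined up to sign.

*The signs can be chosen consistently.* For an edge $ij$ of the graph, put $\varepsilon_{ij}=-\operatorname{sgn}(b_{ij}b_{ji})$. The product $\varepsilon(C)$ of these signs along a cycle $C$ does not depend on the signs chosen for the $b_j$. It equals $1$ for a triangle, because that triple is of cluster type.

We show that $\varepsilon(C)=1$ for every cycle, by shortening cycles as in [FZ2, §7]. Take a shortest counterexample over all seeds. It is chordless and has length at least four. Before any mutation, we choose the signs so that $\varepsilon=1$ on the edges at the mutated vertex. Then Lemma 4 applies.

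We may assume that some vertex $k$ of $C$, with neighbours $i,j$ on $C$, has $b_{ik}b_{jk}<0$. Indeed, if there is none, mutate at any vertex of $C$. On the submatrix indexed by $C$ this only negates one row and column. It preserves $\varepsilon(C)$ and produces such a vertex.

Now mutate at $k$. This creates an edge $ij$ with $\varepsilon_{ij}=1$ and leaves the other edges on $C\setminus\{k\}$ unchanged. We obtain a shorter cycle with product $-1$, a contradiction.

Hence every seed is of cluster type.

*The matrices follow matrix mutation.* Let $B$ be the sign-skew-symmetric matrix of a seed. By Lemma 4, $\mu_k(B)$ describes the segments of the mutated seed. It has $\varepsilon=1$ on every edge that does not join two neighbours of $k$. Any other edge lies in a triangle with $k$, so it has $\varepsilon=1$ as well. Thus $\mu_k(B)$ is sign-skew-symmetric.

Every matrix mutation equivalent to $B$ is therefore sign-skew-symmetric and satisfies $|b_{ij}b_{ji}|=d_{ij}d_{ji}\le3$. By [FZ2, Theorem 7.1], one of these matrices has a Cartan counterpart of finite type. So $\mathcal A$ has a Dynkin seed. This completes the proof of Theorem A. ∎

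## 7. Proof of Theorem B

Let $\mathcal A$ be any LP algebra of finite type, and fix a representative of each cluster variable. We use least exponents and Newton polytopes, as in [Fe].

Fix $\theta\in\mathbb R^n$ with rationally independent coordinates. For a nonzero rational function $f$, define $\nu(f)\in\mathbb Z^n$ by $\operatorname{val}_\theta(f)=\langle\theta,\nu(f)\rangle$. Lemma 2 has three consequences for each cluster $\mathbf y$.

- The vectors $\nu(y_1),\dots,\nu(y_n)$ generate $\mathbb Z^n$, so they form a basis.
- If $f\in\mathcal U$ is nonzero and $m$ is a monomial in $\mathbf y$ with $\nu(m)=\nu(f)$, then $m$ is the $\operatorname{val}_\theta$-least monomial in the expansion of $f$ in $\mathbf y$. Hence
$$\operatorname{val}_\omega(m)\ge\operatorname{val}_\omega(f)\quad\text{for all }\omega.\tag{5}$$
- Any real weights on $\mathbf y$ are realized by some $\operatorname{val}_\omega$. To see this, apply Lemma 2 with $\mathbf y$ as the initial cluster.

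**The fan.** Suppose cluster monomials $m$ in $\mathbf y$ and $m'$ in $\mathbf y'$ satisfy $\nu(m)=\nu(m')$. Applying (5) in both directions gives $\operatorname{val}_\omega(m)=\operatorname{val}_\omega(m')$ for all $\omega$. So the expansion of $m'$ in $\mathbf y$ is a single term $cm$ with $c\in S$. By symmetry, $c$ is a unit.

Each variable occurring in $m'$ is then a unit in the Laurent ring of $\mathbf y$. By (F5), it is a nontrivial monomial with nonnegative exponents in the variables occurring in $m$. The same holds with the roles reversed. Hence $m$ and $m'$ have the same variables and the same exponents.

It follows that the unimodular cones spanned by the $\nu(\mathbf y)$ form a fan, whose simplicial complex is the cluster complex. An exchange relation gives
$$\nu(y_k)+\nu(y_k')=\nu(M),\tag{6}$$
where $M$ is the $\operatorname{val}_\theta$-least Laurent monomial of $\hat F_k$. Since $M$ involves only the unchanged variables, every wall has a maximal cone on each side. There are finitely many cones, so the fan is complete.

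**Polytopality.** It suffices to find a real function $h$ on the cluster variables with
$$h(y_k)+h(y_k')>h(M)\tag{7}$$
for every relation (6), where $h$ is extended additively to Laurent monomials. Such an $h$ defines a strictly convex piecewise linear function on the fan (see [CFZ, Lemma 2.1]).

By Lemma 2, each function $-\operatorname{val}_\omega$ satisfies the weak form of (7) at every wall. If $F_k$ has at least two terms, choose $\omega$ so that another monomial of $\hat F_k$ has smaller valuation than $M$. The inequality is then strict at this wall. Let $h_1$ be the sum of these functions, one for each such wall.

At each remaining wall, $F_k$ is a prime $\pi$ of $S$, and $y_ky_k'=\pi M$ up to a unit. Let $h_0$ be the sum of the $\pi$-adic valuations of the initial Laurent ring, over the finitely many non-associate primes that arise. Then $h_0$ satisfies (7) at all these remaining walls. For small $\delta>0$, the function $h_1+\delta h_0$ satisfies (7) everywhere.

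So the fan is the normal fan of a simple polytope, and the cluster complex is the boundary complex of its dual.

**The basis.** Distinct cluster monomials have distinct values of $\nu$, so they are linearly independent.

Let $f\in\mathcal U$ be nonzero. The fan is complete and unimodular, so $\nu(f)=\nu(m)$ for some cluster monomial $m$. Let $c\in S$ be the coefficient of $m$ in the expansion of $f$ in a cluster containing the variables of $m$. Then $f-cm\in\mathcal U$ is zero or has strictly larger $\operatorname{val}_\theta$. By (5), its Newton polytope in the initial cluster lies inside that of $f$.

That polytope has finitely many lattice points, so repeating this step reaches zero. Thus the cluster monomials span $\mathcal U$. They lie in $\mathcal A\subseteq\mathcal U$, so $\mathcal A=\mathcal U$. ∎
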